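\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}

\title{Independent sets near the lower bound\\ in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Four Color Theorem, an $n$-vertex planar graph has an independent set of size at least $n/4$.
It is a long-standing open question whether finding one of size $n/4+k$ is fixed-parameter tractable.
We answer the corresponding question for every bound $n/c$ with $c>4$ and every minor-closed class in
which this bound holds, such as the tight bound $n/5$ for $K_6$-minor-free graphs.
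We show that a graph of such a class with independence number at most $n/c+k$ can be cut into parts of
tree-width $O(\sqrt{k}+\log n)$ without changing its independence number, and we find its largest
independent set in time $2^{O(\sqrt{k})}n^{O(1)}$. We do not settle the case $c=4$, but we prove that it
reduces to the planar problem.
\end{abstract}

\section{Introduction}

Let $\GG$ be a minor-closed class that does not contain all graphs. Then there is a constant $c$ such that
every $n$-vertex graph $G\in\GG$ has independence number $\alpha(G)\ge n/c$. For the class $\PP$ of planar
graphs we can take $c=4$ by the Four Color Theorem~\cite{AH,AHK}, and by a theorem of Wagner~\cite{Wagner}
the same holds for $K_5$-minor-free graphs. Robertson, Seymour and Thomas~\cite{RST} proved that
$K_6$-minor-free graphs are $5$-colorable, which gives $c=5$. Disjoint unions of cliques show that these
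values are the best possible. For $K_t$-minor-free graphs, Duchet and Meyniel~\cite{DuMe} obtained $c=2t-3$.
Hadwiger's conjecture would give $c=t-1$, but a counterexample to the conjecture has recently been
announced~\cite{OAI}.

How hard is it to tell whether a given graph beats such a bound? Let $f(n)$ be the smallest independence
number of an $n$-vertex graph in $\GG$. Following Dvo\v{r}\'ak and Lidick\'y~\cite{DL}, we write
\emph{$(\GG,\alpha)$-ATLB} (Above Tight Lower Bound) for the problem whose input is an $n$-vertex graph
$G\in\GG$ and an integer $k\ge 0$, and which asks whether $\alpha(G)\ge f(n)+k$. The problem is
\emph{fixed-parameter tractable} if it can be solved in time $g(k)n^{O(1)}$ for a computable function $g$.

For planar graphs this is a well-known open question, and no polynomial-time algorithm is known even for
$k=1$; see~\cite{Nied,GM}. The known positive results restrict the planar graph further. Dvo\v{r}\'ak and
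Mnich~\cite{DM} solved the problem for triangle-free planar graphs, and planar graphs of maximum degree
at most four are treated in~\cite{Mnich,DM}. Dvo\v{r}\'ak and Lidick\'y~\cite{DL} derived the latter result
from a description of the graphs of bounded degree that nearly attain the bound given by Brooks' Theorem.
None of these classes is minor-closed, and we know of no earlier result on the problem for a minor-closed
class of unbounded tree-width other than the class of all graphs.

In this paper, we deal with all minor-closed classes and all valid bounds $n/c$ at once, except for $c=4$.
The planar problem itself remains open. For a real number $c\ge 1$, let $\MM_c$ be the class of graphs all
of whose minors $H$ satisfy $\alpha(H)\ge |V(H)|/c$. The bound $n/c$ holds in a minor-closed class $\GG$
exactly when $\GG\subseteq \MM_c$. In particular, $\MM_4$ is the class of $K_5$-minor-free graphs and
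$\MM_5$ is the class of $K_6$-minor-free graphs. Throughout, the constants in the $O$-notation may depend on $c$.

For $Z\subseteq V(G)$, let $\alpha(Z)$ and $\tw(Z)$ be the independence number and the tree-width of $G[Z]$.
Let $N_G(Z)$ be the set of vertices outside $Z$ with a neighbor in $Z$, and let $N_G[Z]=Z\cup N_G(Z)$.
The \emph{excess} of $Z$ is
$$\eps(Z)=c\,\alpha(Z)-|Z|,$$
and $\eps(G)=\eps(V(G))$. In a graph from $\MM_c$, all excesses are non-negative. We say that a non-empty set $Z$ is
\begin{itemize}
\item \emph{tight} if $\eps(Z)<1$ (for an integer $c$ and $G\in\MM_c$, this means that $\alpha(Z)=|Z|/c$); and
\item \emph{removable} in $G$ if $G[Z]$ has a largest independent set $S$ with $N_G[S]\subseteq Z$.
\end{itemize}
If $Z$ is removable, then $\alpha(G)=\alpha(Z)+\alpha(G-Z)$; this observation goes back to Nemhauser and
Trotter~\cite{NT}. The following is our main result.

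\begin{theorem}\label{thm-main}
For every $c>4$ there is a constant $\gamma$ with the following property. If $G\in\MM_c$ has $n\ge 2$
vertices and $\alpha(G)\le n/c+k$, then $V(G)$ is a disjoint union of sets $Z_0,Z_1,\ldots,Z_m$ such that
\begin{itemize}
\item for $1\le i\le m$, the set $Z_i$ is tight and removable in $G-(Z_1\cup\dots\cup Z_{i-1})$, and
\item for $0\le i\le m$, we have $\tw(Z_i)\le\gamma(\sqrt{k}+\log n)$.
\end{itemize}
In particular, $\alpha(G)=\sum_{i=0}^m\alpha(Z_i)$.
\end{theorem}

Thus all edges between the parts can be deleted without increasing the independence number. If $G$ is
$\alpha$-critical (the deletion of any edge increases $\alpha$), then $G$ itself has tree-width
$O(\sqrt{k}+\log n)$. The proof also shows where to look for removable sets, and this gives an algorithm.

\begin{corollary}\label{cor-alg}
For every $c>4$, a largest independent set of an $n$-vertex graph $G\in\MM_c$ can be found in time
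$2^{O(\sqrt{k})}n^{O(1)}$, where $k=\alpha(G)-n/c$. If instead an integer $k\ge 0$ is given, then in time
$2^{O(\sqrt{k})}n^{O(1)}$ we can either find a largest independent set or conclude that $\alpha(G)>n/c+k$.
\end{corollary}

The algorithm needs no description of the extremal graphs. For example, for every $t\ge 6$ it applies to
$K_t$-minor-free graphs with the optimal constant $c$, whatever its value is. The dependence on $k$ is
optimal under the Exponential Time Hypothesis, which rules out time $2^{o(\sqrt{n})}$ already for planar
graphs~\cite{book}. When the optimal constant is attained, we obtain the following.

\begin{corollary}\label{cor-atlb}
Let $\GG$ be a class closed under minors and disjoint unions. If the ratio $|V(G)|/\alpha(G)$ has a maximum
over the non-empty graphs in $\GG$ and this maximum is not $4$, then $(\GG,\alpha)$-ATLB can be solved in
time $2^{O(\sqrt{k})}n^{O(1)}$.
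\end{corollary}

This covers $K_6$-minor-free graphs, linklessly embeddable graphs, and $K_t$-minor-free graphs for every
$t\ge 6$ for which the bound $n/(t-1)$ is valid. Our arguments also apply in part when $c=4$, and they lead
to a classification in which the planar problem is the only unknown.

\begin{theorem}\label{thm-class}
Let $\GG$ be a class closed under minors and disjoint unions, and let $c>1$ be rational. Consider the problem
of deciding whether $\alpha(G)\ge n/c+k$ for an $n$-vertex graph $G\in\GG$ and an integer $k\ge 0$.
\begin{itemize}
\item[\rm(a)] If $\PP\not\subseteq\GG$, then it is solvable in polynomial time.
\item[\rm(b)] If $\PP\subseteq\GG\not\subseteq\MM_c$, then it is NP-hard for $k=0$.
\item[\rm(c)] If $\PP\subseteq\GG\subseteq\MM_c$ and $c\neq 4$, then it is solvable in time $2^{O(\sqrt{k})}n^{O(1)}$.
\item[\rm(d)] If $\PP\subseteq\GG\subseteq\MM_c$ and $c=4$, then it is fixed-parameter tractable if and only if
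$(\PP,\alpha)$-ATLB is.
\end{itemize}
\end{theorem}

It is essential that the bound $n/c$ holds exactly. Let $\MM_c^+$ be the class of graphs that belong to
$\MM_c$ after the deletion of at most one vertex. This class is minor-closed and satisfies the bound $(n-1)/c$.

\begin{theorem}\label{thm-apex}
For every integer $c\ge 4$, the problem $(\MM^+_c,\alpha)$-ATLB is NP-hard for $k=1$.
\end{theorem}

As in~\cite{DM}, we prove that large tree-width forces large excess; here this is only true once the
removable sets are gone. By the Flat Wall Theorem, a graph of large tree-width from $\MM_c$ has a large
region that is planar up to pieces attached at three vertices and a bounded number of extra vertices.
The pieces may contain almost all the vertices, and we know nothing about their structure. However, we can
contract the rest of the graph onto the boundary of a piece and apply the bound $n/c$ to the resulting
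minor. Contractions of this kind were used by Albertson~\cite{Alb} and by Cranston and Rabern~\cite{CR} to
exclude separating triangles from minimal counterexamples. Here they show that a piece either gives a
removable set, or has enough excess to pay for the vertices that it blocks. Each remaining vertex of the
planar region gains $c/4-1$ on average, and this is the only place where we need $c>4$.

Section~\ref{sec-planar} contains these estimates and the consequence of the Flat Wall Theorem that we use.
The results stated above are proved in Section~\ref{sec-proofs}.

\section{Planar regions with attached pieces}\label{sec-planar}

For $G\in\MM_c$ and $Z\subseteq V(G)$, we can combine largest independent sets of $G[Z]$ and of $G-N_G[Z]$.
Since the latter graph has non-negative excess,
\begin{equation}\label{eq-cut}
\eps(G)\ge\eps(Z)-|N_G(Z)|.
\end{equation}
Moreover, if $Z$ is removable, then $\eps(G-Z)=\eps(G)-\eps(Z)\le \eps(G)$.

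We say that a set $K\subseteq V(G)$ \emph{blocks} a vertex $u\notin K$ if $\alpha(K\cup\{u\})=\alpha(K)$.
Equivalently, every largest independent set of $G[K]$ contains a neighbor of $u$. We begin with the two
contraction arguments.

\begin{lemma}\label{lemma-contract}
Let $G\in\MM_c$, let $K\subseteq V(G)$ be non-empty, and let $U\subseteq N_G(K)$.
\begin{itemize}
\item[\rm(a)] Suppose that $K$ blocks all vertices of $U$, and that $G-K$ has pairwise disjoint and pairwise
adjacent connected subgraphs $L_u$ for $u\in U$, with $u\in V(L_u)$. Then $\eps(K)\ge|U|$.
\item[\rm(b)] Suppose that $K\cup U$ is tight, and that $G-(K\cup U)$ has a non-empty connected subgraph $L$
containing $N_G(K)\setminus U$ and a neighbor of each vertex of $U$. Then $K\cup U$ is removable.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), let $H$ be obtained from $G[K\cup U]$ by turning $U$ into a clique. Then $H$ is a minor of $G$.
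An independent set of $H$ contains at most one vertex of $U$, and thus $\alpha(H)=\alpha(K)$. Hence
$c\,\alpha(K)\ge |K|+|U|$.

For (b), let $Z=K\cup U$. Contract $L$ to a vertex $x$, and let $H$ be the resulting minor on $Z\cup\{x\}$.
We have $c\,\alpha(H)\ge|Z|+1>c\,\alpha(Z)$. Hence a largest independent set of $H$ consists of $x$ and a
largest independent set $S$ of $G[Z]$. Since $x$ is adjacent to all of $U$, we have $S\subseteq K$. Since $S$
has no neighbor in $L$, it has no neighbor in $N_G(K)\setminus U$, and so $N_G[S]\subseteq Z$.
\end{proof}

Next, we estimate the excess of a planar graph with attached pieces. Let
$$\eta=\min(1/6,\;c/4-1).$$

\begin{lemma}\label{lemma-gain}
Let $c\ge 4$. Let $Q$ be a graph whose vertices are partitioned into a set $D$ and a family $\KK$ of non-empty
sets, such that $N_Q(K)\subseteq D$ and $|N_Q(K)|\le 3$ for all $K\in\KK$. Suppose that the graph $P$ obtained
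from $Q[D]$ by turning each set $N_Q(K)$ into a clique is planar. Let $U_K$ be the set of vertices of $D$
blocked by $K$. If for every $K\in\KK$ we have $\eps(K)\ge|U_K|$ and $K\cup U_K$ is not tight, then
$$\eps(Q)\ge|\KK|/2\qquad\text{and}\qquad\eps(Q)\ge\eta|D|.$$
\end{lemma}
\begin{proof}
Note that $U_K\subseteq N_Q(K)$. Let $U=\bigcup_{K\in\KK}U_K$ and $F=D\setminus U$. For $u\in U$, let $m_u$
be the number of members of $\KK$ that block $u$. Let
$$\sigma=\sum_{K\in\KK}\eps(K)-|U|=\sum_{K\in\KK}\bigl(\eps(K)-|U_K|\bigr)+\sum_{u\in U}(m_u-1).$$
All terms on the right-hand side are non-negative.

Call $K\in\KK$ \emph{rich} if $\eps(K)-|U_K|\ge 1$. If $K$ is not rich, then
$\eps(K\cup U_K)\ge 1>\eps(K)-|U_K|$, and thus
\begin{equation}\label{eq-poor}
\alpha(K\cup U_K)\ge\alpha(K)+1.
\end{equation}
As $K$ blocks each vertex of $U_K$, this implies $|U_K|\ge 2$.

Call $K$ \emph{shared} if $m_u\ge 2$ for some $u\in U_K$. There are at most $2\sum_{u\in U}(m_u-1)$ shared sets.
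Call $K$ \emph{clean} if it is neither rich nor shared, and no other member of $\KK$ has two neighbors in $U_K$.
Suppose that $K$ is not rich, shared, or clean, and let $K'\neq K$ have two neighbors in $U_K$. Since $K$ is not
shared, $K'$ blocks neither of them. Hence $|U_{K'}|\le 1$ and $K'$ is rich. The sets $U_K$ of non-shared members
are pairwise disjoint and $|N_Q(K')|\le 3$, and thus each $K'$ arises in this way from at most one $K$.
Consequently, at most $2\sigma$ members of $\KK$ are not clean. If $p$ is the number of clean members, then
$$|\KK|\le 2\sigma+p.$$

Take the subgraph of $P$ induced by $F$ and by the sets $U_K$ with $K$ clean, and contract each of these cliques
$U_K$ to a vertex. The resulting graph $P'$ is planar, and by the Four Color Theorem it has an independent set
$I$ of size at least $(|F|+p)/4$. Call a clean set $K$ \emph{chosen} if the vertex corresponding to $U_K$ is in $I$.
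Let $R$ be the union of $I\cap F$ and of the sets $U_K$ with $K$ chosen. Every clique of $P$ contained in $R$
corresponds to at most one vertex of $I$. For each $K\in\KK$, we define an independent set $S_K$.
\begin{itemize}
\item If $K$ is chosen, then $N_Q(K)\cap R=U_K$. Let $S_K$ be a largest independent set of $Q[K\cup U_K]$.
By~\eqref{eq-poor}, $|S_K|\ge\alpha(K)+1$.
\item If $K$ is not chosen, then $K$ has at most one neighbor in $R$, because the chosen sets are clean.
Such a neighbor lies in $F$ or in $U_{K'}$ for a non-shared $K'\ne K$, and so $K$ does not block it.
Let $S_K$ be a largest independent set of $Q[K]$ with no neighbor in $R$.
\end{itemize}
The union of $I\cap F$ and of all the sets $S_K$ is independent in $Q$, and it has size at least
$|I|+\sum_{K\in\KK}\alpha(K)$. Therefore,
\begin{align*}
\eps(Q)&\ge c|I|+\sum_{K\in\KK}\eps(K)-|U|-|F|\\
&\ge \sigma+p+(c/4-1)|F|\ge|\KK|/2+(c/4-1)|F|.
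\end{align*}
Both inequalities follow, since $|D|\le 3|\KK|+|F|$.
\end{proof}

We now find a region to which this lemma can be applied. For a graph $J$ and a set $X\subseteq V(J)$, the
\emph{pieces} are the vertex sets of the components of $J-X$. The \emph{torso} of $J$ on $X$ is obtained from
$J[X]$ by turning $N_J(K)$ into a clique for each piece $K$. If $C$ is a connected subgraph of $J$ that
meets $X$, then $X\cap V(C)$ induces a connected subgraph of the torso.

\begin{lemma}\label{lemma-flat}
For every $t$, there exist integers $a$ and $b$ with the following property. Let $G$ be a $K_t$-minor-free
graph, let $r\ge 6$ be an integer, and let $K_0\subseteq V(G)$ satisfy $\tw(K_0)>br$. Then there exist a set
$A\subseteq V(G)$ of size at most $a$, an induced subgraph $J$ of $G-A$, a cycle $C\subseteq J$ with
$V(C)\subseteq K_0$, and a set $X\subseteq V(J)$ meeting $V(C)$, such that the following holds for the torso
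$P$ of $J$ on $X$.
\begin{itemize}
\item[\rm(F1)] Every vertex of $J$ with a neighbor outside $V(J)\cup A$ lies in $X\cap V(C)$.
\item[\rm(F2)] $P$ is connected and planar, and $|N_J(K)|\le 3$ for every piece $K$.
\item[\rm(F3)] For every piece $K$, the graph $J-K$ contains $|N_J(K)|$ disjoint paths from $N_J(K)$ to $C$.
Moreover, each vertex of $X\setminus N_J(K)$ is joined to $C$ by a path in $J-N_J[K]$.
\item[\rm(F4)] The subgraph of $P$ induced by $(X\cap K_0)\setminus V(C)$ has tree-width at least $r-3$.
\end{itemize}
\end{lemma}
\begin{proof}
We use walls as defined in~\cite{KTW}. An \emph{$r$-wall} is a subdivision of the brick wall obtained from the
grid with $r$ rows and $2r$ columns by deleting alternate vertical edges and then the two vertices of degree one.
Its \emph{pegs} are the vertices that had degree two before subdividing. It has $r$ disjoint \emph{rows}, which are
paths whose ends are pegs, and $r$ disjoint \emph{vertical paths}, each meeting all rows. The first and last row
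and the first and last vertical path form its \emph{outer cycle}; we call the other rows and vertical paths
\emph{inner}. For $\Omega\subseteq V(J)$, an \emph{$\Omega$-reduction} of a graph $J$ is obtained by repeatedly
taking a separation $(B_1,B_2)$ of order at most three with $\Omega\subseteq B_1$, deleting $B_2\setminus B_1$,
and turning $B_1\cap B_2$ into a clique.

The Flat Wall Theorem of Robertson and Seymour~\cite{GM13}, with the bounds of Kawarabayashi, Thomas and
Wollan~\cite[Theorem~1.5]{KTW}, gives integers $a$ and $b_1$ depending only on $t$ such that the following holds.
For every $(b_1r)$-wall in $G$, there exist a set $A$ of at most $a$ vertices, an $r$-subwall $W$ with outer
cycle $C$, an induced subgraph $J\supseteq W$ of $G-A$, and a set $\Omega\subseteq V(C)$, such that $\Omega$
contains the (suitably chosen) pegs of $W$ and all vertices of $J$ with a neighbor outside $V(J)\cup A$, and
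some $\Omega$-reduction of $J$ is planar. Demaine and Hajiaghayi~\cite{DH} proved that for fixed $t$, every
$K_t$-minor-free graph has a square grid minor whose side is linear in its tree-width. Hence we can choose $b$
so that $G[K_0]$ contains a $(b_1r)$-wall, and we apply the theorem to this wall in $G$.

Call $X$ \emph{admissible} if $\Omega\subseteq X\subseteq V(J)$, every piece has at most three neighbors in $J$,
and the torso is planar. The vertex set of the planar $\Omega$-reduction is admissible. Indeed, after each step,
each component of the subgraph of $J$ induced by the deleted vertices either is unchanged or has all its
neighbors in the new clique $B_1\cap B_2$. Choose an inclusion-wise minimal admissible set $X$. Then (F1) holds.
We claim the following.
\begin{itemize}
\item[$(*)$] If $T\subseteq X$ has at most two vertices or induces a triangle in $P$, then every component of
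$P-T$ meets $\Omega$.
\end{itemize}
Suppose that the vertex set $Y$ of a component avoids $\Omega$. When we replace $X$ by $X\setminus Y$, the set
$Y$ and the pieces adjacent to it merge into one piece, whose neighborhood is $N_P(Y)\subseteq T$. The new torso
is $P-Y$ with $N_P(Y)$ turned into a clique, and this is a minor of $P$. Hence $X\setminus Y$ is admissible,
which is a contradiction. Since $X\cap V(C)$ is connected in $P$, the claim with $T=\emptyset$ gives (F2).

Let $K$ be a piece. By $(*)$ and Menger's theorem, $P$ contains $|N_J(K)|$ disjoint paths from $N_J(K)$ to
$\Omega$. Adding to the vertices of such a path all pieces with at least two neighbors on it gives a connected
subgraph of $J$. These subgraphs are disjoint, since a piece has at most three neighbors. They avoid $K$, since
each path has just one vertex in $N_J(K)$. This proves the first part of (F3). The second part follows in the
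same way from $(*)$ with $T=N_J(K)$.

Finally, let $X'=(X\cap K_0)\setminus V(C)$ and consider a tree decomposition of $P[X']$. For each piece $K$,
the clique $N_J(K)\cap X'$ lies in a bag, and we attach to this bag a new leaf bag $K\cup(N_J(K)\cap X')$. We
obtain a tree decomposition of a graph containing $W-V(C)$. A \emph{cross} is the union of an inner row and an
inner vertical path of $W$, with the vertices of $C$ deleted. The crosses are connected and pairwise intersect,
and thus some bag meets all of them. This is not one of the new bags. Indeed, for a piece $K$, some inner row
and some inner vertical path avoid $N_J(K)$, as $r\ge 6$. Their union is connected and contains a peg, which
lies in $X$, and so it avoids $K$ as well. Hence one of the original bags meets all $r-2$ inner rows or all
$r-2$ inner vertical paths, and (F4) follows.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

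Fix $c>4$, so that $\eta>0$. The graphs in $\MM_c$ are $K_t$-minor-free for $t=\lfloor c\rfloor+1$. Let $a$ and
$b$ be given by Lemma~\ref{lemma-flat}, and let $s=a+3$. For $n\ge 2$ and $k\ge 0$, let
\begin{gather*}
M=ck+7s,\qquad d=1+\lceil\log_{1+\eta}n\rceil,\qquad q=\Bigl\lceil\sqrt{M/\eta+6s+1}\,\Bigr\rceil,\\
r=3d+4q+5,\qquad w(n,k)=br.
\end{gather*}
Thus $w(n,k)=O(\sqrt{k}+\log n)$. A \emph{fragment} of a graph $G$ is a non-empty set $K\subseteq V(G)$ such that
$G[K]$ is connected and $|N_G(K)|\le s$. All our results for $c>4$ follow from the next lemma.

\begin{lemma}\label{lemma-key}
Let $G\in\MM_c$ be a graph with at most $n$ vertices such that $\eps(G)\le ck$. If $\tw(G)>w(n,k)$, then $G$ has
a fragment $K$ with $\tw(K)\le w(n,k)$ and a set $U\subseteq N_G(K)$ of size at most three such that $K\cup U$ is
tight and removable.
\end{lemma}
\begin{proof}
Suppose that there are no such $K$ and $U$. The vertex set of some component of $G$ is a fragment of tree-width
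greater than $w(n,k)$. Let $K_0$ be an inclusion-wise minimal fragment with this property, and let $A$, $J$, $C$,
$X$ and $P$ be given by Lemma~\ref{lemma-flat}. By (F1) and (F2), every piece $K$ satisfies
$N_G(K)\subseteq N_J(K)\cup A$ and is a fragment. Since $K_0$ meets $X$, a piece contained in $K_0$ is a proper
subset of $K_0$, and thus it has tree-width at most $w(n,k)$.

We first set aside the few places where $A$ or the boundary of $K_0$ could interfere. Call a piece $K$ \emph{deep}
if $N_J[K]$ is disjoint from $C$. For a deep piece $K$, let $L_K$ be the component of $G-N_J[K]$ containing $C$.
Say that $K$ is \emph{bad} for $v\in A$ if $v\in N_G(K)$ and $v\notin V(L_K)$. If distinct deep pieces $K$ and $K'$
are bad for the same vertex $v$, then $N_J(K)=N_J(K')$. Otherwise, by symmetry there is a vertex
$y\in N_J(K')\setminus N_J(K)$. By (F3) we have $y\in V(L_K)$, and then $K'$ joins $v$ to $L_K$, a contradiction.

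Let $Y\subseteq X$ consist of $X\cap N_G(K_0)$ and of the sets $N_J(K)$ for all pieces $K$ that meet $N_G(K_0)$ or
are bad for some vertex of $A$. By the previous paragraph, $|Y|\le 3s+3a\le 6s$.

The \emph{depth} of a vertex of $X$ is its distance in $P$ from $X\cap V(C)$. Let $D_i$ be the set of vertices of
$(X\cap K_0)\setminus Y$ of depth at least $i$. Fix $i\ge 2$. Let $\KK_i$ be the family of pieces with a neighbor
in $D_i$, and let $Q_i$ be the union of $D_i$ and of these pieces. We verify the assumptions of
Lemma~\ref{lemma-gain} for $G[Q_i]$, $D_i$ and $\KK_i$. The conditions on neighborhoods and on planarity hold by (F2).

Consider $K\in\KK_i$, and let $U\subseteq N_J(K)$ be the set of vertices of $D_i$ blocked by $K$. If $N_J[K]$ met
$C$, then $N_J(K)$ would meet $C$, because $C$ is connected and meets $X$. All vertices of $N_J(K)$ would then have
depth at most one. Hence $K$ is deep. As $D_i$ avoids $Y$, the piece $K$ is not bad for any vertex and avoids
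$N_G(K_0)$. Since $K$ is connected and has a neighbor in $K_0$, we have $K\subseteq K_0$, and so $\tw(K)\le w(n,k)$.

Take the disjoint paths from $N_J(K)$ to $C$ given by (F3), each stopped at its first vertex on $C$. Divide $C$ into
at most three disjoint paths, each containing one of their ends. In this way we obtain pairwise disjoint and
pairwise adjacent connected subgraphs of $G-K$, one through each vertex of $N_J(K)$. By
Lemma~\ref{lemma-contract}(a), $\eps(K)\ge|U|$. The same paths show that each vertex of $N_J(K)$ has a neighbor in
$L_K$. Furthermore, $L_K$ contains $N_G(K)\cap A$, as $K$ is not bad. Thus if $K\cup U$ were tight, then
Lemma~\ref{lemma-contract}(b), with $L$ induced by $V(L_K)\cup(N_J(K)\setminus U)$, would show that it is removable,
contrary to our assumption. Therefore Lemma~\ref{lemma-gain} applies, and $\eps(Q_i)\ge\eta|D_i|$.

By (F1), we have $N_G(Q_i)\subseteq A\cup N_P(D_i)$. Since $Q_i\subseteq K_0$, a vertex of $N_P(D_i)$ lies in
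$K_0$ or in $X\cap N_G(K_0)\subseteq Y$, and it has depth at least $i-1$. Hence
$N_P(D_i)\subseteq Y\cup(D_{i-1}\setminus D_i)$, and~\eqref{eq-cut} gives
$$ck\ge\eps(G)\ge\eta|D_i|-7s-\bigl(|D_{i-1}|-|D_i|\bigr).$$
Equivalently,
$$|D_{i-1}|-M/\eta\ge(1+\eta)\bigl(|D_i|-M/\eta\bigr).$$
Applying this for $i=2,\ldots,d$, we obtain $n\ge(1+\eta)^{d-1}(|D_d|-M/\eta)$, and thus $|D_d|\le M/\eta+1$.
Consequently, at most $|D_d|+|Y|\le q^2$ vertices of $X\cap K_0$ have depth at least $d$.

We finish by the layering argument of Baker~\cite{Baker}. The vertices of $P$ with depth in $\{i+1,\ldots,i+h\}$,
where $i\ge 0$, induce a subgraph of tree-width at most $3h+1$. Indeed, contracting the connected set of vertices of
depth at most $i$ and deleting those of depth greater than $i+h$ gives a planar graph of radius at most $h$, and
such a graph has tree-width at most $3h+1$~\cite{GM3}. Let $P'$ be the subgraph of $P$ induced by
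$(X\cap K_0)\setminus V(C)$. For some $j\in\{0,\ldots,q-1\}$, at most $q$ vertices of $P'$ have depth in
$\{d+j,\,d+j+q,\,d+j+2q,\ldots\}$. After deleting them, each component uses at most $d+q$ consecutive positive depths.
Hence
$$\tw(P')\le 3(d+q)+1+q=r-4,$$
which contradicts (F4).
\end{proof}

We can now derive the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have $\eps(G)\le ck$. As long as the current graph has tree-width greater than $w(n,k)$, delete the set $K\cup U$
given by Lemma~\ref{lemma-key}. The deletion of a removable set does not increase the excess, and so the lemma remains
applicable. Let $Z_1,\ldots,Z_m$ be the deleted sets and let $Z_0$ be the set of remaining vertices. Each of these sets
has tree-width at most $w(n,k)+3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-alg}]
Given a graph and an integer $w$, the algorithm of Korhonen~\cite{Kor} runs in time $2^{O(w)}n$, and either returns a
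tree decomposition of width at most $2w+1$ or reports that the tree-width exceeds $w$. In the former case, we call the
graph \emph{easy}. A largest independent set of an easy graph, or of any of its induced subgraphs, can be found in time
$2^{O(w)}n^{O(1)}$ by dynamic programming. The same holds after adding at most $s$ vertices.

Start with $H=G$ and $w=1$, and repeat the following.
\begin{itemize}
\item If $H$ is easy, then return the union of its largest independent set and of all recorded sets.
\item Otherwise, go through all sets $T\subseteq V(H)$ of size at most $s$, all easy components of $H-T$, and all
$U\subseteq T$. Let $Z$ consist of $U$ and of the vertices of the component, and let $Z'$ be the set of vertices of $Z$
with no neighbor in $H-Z$. Then $Z$ is removable in $H$ if and only if $\alpha(Z')=\alpha(Z)$.
\item If a removable set $Z$ is found, then record a largest independent set of $H[Z']$ and delete $Z$ from $H$. If none
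is found, then increase $w$ by one.
\end{itemize}
Only removable sets are deleted, and thus the output is a largest independent set of $G$. Suppose that
$\alpha(G)\le n/c+k$. Then $\eps(H)\le ck$ at all times. Every fragment $K$ of $H$ induces a component of $H-N_H(K)$, and
so by Lemma~\ref{lemma-key}, the value of $w$ never exceeds $w(n,k)$. There are at most $n+w(n,k)$ rounds, each taking time
$2^{O(w(n,k))}n^{s+O(1)}=2^{O(\sqrt{k})}n^{O(1)}$.

If $k$ is given, we stop as soon as $w$ exceeds a fixed upper bound of the form $\gamma(\sqrt{k}+\log n)$ on $w(n,k)$, and
we conclude that $\alpha(G)>n/c+k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-atlb}]
Let the maximum $c$ be attained by a graph $H\in\GG$ with $h$ vertices. Then $\GG\subseteq\MM_c$. The function
$g(n)=f(n)-n/c$ is non-negative, and its values are integer multiples of $1/h$. Adding a disjoint copy of $H$ shows that
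$g(n+h)\le g(n)$. Hence $g$ is bounded by an integer $\beta$ and eventually periodic, and $f(n)$ can be computed from a
finite table. If $c<4$, then $K_4\notin\GG$ and all graphs in $\GG$ have tree-width at most two. If $c>4$, then we apply
Corollary~\ref{cor-alg} with $k+\beta$ in place of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
In case (a), the class $\GG$ has bounded tree-width~\cite{GM5}. In case (c), we have $c>4$ because $K_4\in\MM_c$, and
Corollary~\ref{cor-alg} applies.

In case (b), some $H\in\GG$ has $\eps(H)<0$. It is NP-hard to decide whether $\alpha(G)\ge j$ for a planar graph $G$ and
an integer $j\le|V(G)|$~\cite{GJS}. Let $G'\in\GG$ be the disjoint union of $G$, of $p$ copies of $H$, and of $p'$ isolated
vertices. Then $\alpha(G')\ge|V(G')|/c$ if and only if
$$\alpha(G)\ge\tau,\quad\text{where}\quad\tau=\frac{|V(G)|-p\,\eps(H)-p'(c-1)}{c}.$$
Choose the smallest $p\ge 0$ such that $\tau\ge j$ for $p'=0$. Each isolated vertex decreases $\tau$ by $1-1/c$, which is
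positive and less than one, and so some $p'$ gives $j-1<\tau\le j$. Both $p$ and $p'$ are linear in $|V(G)|$, and (b) follows.

In case (d), one implication is trivial. For the other, suppose that $(\PP,\alpha)$-ATLB is fixed-parameter tractable. Given
$G\in\MM_4$ and $k\ge 1$, we either compute $\alpha(G)$ or conclude that $\eps(G)>4k$.

Add edges to $G$ to obtain an edge-maximal $K_5$-minor-free graph $G^+$, so that $G^+\in\MM_4$. By Wagner's
theorem~\cite{Wagner}, $G^+$ is obtained by gluing planar graphs and copies of an $8$-vertex graph along cliques of size at
most three. Split $G^+$ along separating cliques of size at most three for as long as possible. In polynomial time, we obtain
a rooted tree decomposition in which adjacent bags intersect in cliques of $G^+$ of size at most three, and no bag contains
another. Each bag either has at most eight vertices, or induces in $G^+$ a planar graph in which every triangle bounds a face.

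For a node $y$, let $T_y$ be the intersection of its bag with the bag of its parent, with $T_y=\emptyset$ for the root. Let
$K_y$ be the set of vertices outside $T_y$ that appear in the bags of $y$ and its descendants. The \emph{table} of $y$ lists
the numbers $\alpha(K_y\cup S)$ for $S\subseteq T_y$, taken in $G$. We compute the tables from the leaves up; the table of the
root gives $\alpha(G)$.

Consider a node $x$ with bag $B$ and a set $S\subseteq T_x$. Let $Q=G[K_x\cup S]$ and $D=B\cap V(Q)$. Then $V(Q)$ is partitioned
into $D$ and the sets $K_y$ for the children $y$ of $x$, and
\begin{equation}\label{eq-table}
\alpha(Q)=\max_I\Bigl(|I|+\sum_y\bigl(\alpha(K_y\cup(I\cap T_y))-|I\cap T_y|\bigr)\Bigr),
\end{equation}
where $I$ ranges over the independent subsets of $D$. To see that $\alpha(Q)$ is at most the right-hand side, intersect a
largest independent set of $Q$ with $D$. Conversely, given $I$, choose a largest independent set $I_y$ in each
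$K_y\cup(I\cap T_y)$. Then the sets $I_y\cap K_y$, together with the vertices of $I$ that lie in none of the sets
$T_y\setminus I_y$, form an independent set of at least the required size.

If $|B|\le 8$, then we evaluate~\eqref{eq-table} directly. Hence, suppose that $G^+[B]$ is planar. Adding a vertex increases
the excess by at most three, and thus~\eqref{eq-cut} gives $\eps(Q)\le\eps(K_x)+9\le\eps(G)+12$.

For a child $y$, let $T=T_y\cap D$ and let $U\subseteq T$ be the set of vertices of $D$ blocked by $K_y$. Adding to $Q$ any
edges within $T$ results in a subgraph of $G^+$. Hence $\eps(K_y)\ge|U|$ by Lemma~\ref{lemma-contract}(a). Furthermore, if
$K_y\cup U$ is tight, then it is removable in $Q$. For $U\neq T$, this follows from Lemma~\ref{lemma-contract}(b), after adding
the edges within $T$ that have an end in $T\setminus U$, with $L$ induced by $T\setminus U$. For $U=T$, tightness and
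$\eps(K_y)\ge|U|$ imply $\alpha(K_y\cup U)=\alpha(K_y)$, and any largest independent set of $Q[K_y]$ shows removability.

Using the tables, we repeatedly find and delete such tight sets, updating $Q$, $D$ and the list of children. This changes
$\alpha(Q)$ by a known amount and does not increase $\eps(Q)$. When no such set is left, Lemma~\ref{lemma-gain} shows that at
most $2\eps(Q)$ children remain. If more than $8k+24$ remain, then $\eps(G)>4k$ and we stop.

Otherwise, we replace the remaining sets $K_y$ by equivalent ones of bounded size, as in~\cite{BF}. The \emph{type} of $K_y$
consists of the graph $Q[T]$, where $T=T_y\cap D$, and of the numbers $\alpha(K_y\cup S')-\alpha(K_y)\in\{0,1,2,3\}$ for
$S'\subseteq T$. There are finitely many types, and we fix one representative of each in advance. Replace each $K_y$ by the
representative $K'_y$ of its type. By~\eqref{eq-table}, the independence number changes by the known amount
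$\sum_y(\alpha(K'_y)-\alpha(K_y))$. The excess changes by $\sum_y(\eps(K'_y)-\eps(K_y))\le\sum_y\eps(K'_y)=O(k)$.

Each set $T_y$ lies on a face of $G^+[B]$. We draw the $O(k)$ new edges inside these faces, with $O(k^2)$ crossings. We then
replace each crossing by the crossover gadget for vertex cover of Garey, Johnson and Stockmeyer~\cite{GJS}, which adds a fixed
number of vertices and increases the independence number by a fixed amount. The result is a planar graph $Q'$ such that
$\alpha(Q')-\alpha(Q)$ is known and $\eps(Q')\le\eps(G)+O(k^2)$. By $O(k^2)$ calls to the algorithm for $(\PP,\alpha)$-ATLB with
parameters $O(k^2)$, we either determine $\alpha(Q')$, and with it the required entry of the table, or conclude that $\eps(G)>4k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-apex}]
We start with the reduction from planar $3$-SAT to planar vertex cover due to Lichtenstein~\cite{Lich}. Take a formula with at
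most three literals per clause whose incidence graph is planar. Replace a variable $v$ with $m\ge 1$ occurrences by a cycle of
length $2m+2$ whose vertices are labelled alternately by $v$ and $\neg v$. Fix a perfect matching of this cycle, and assign
distinct edges of the matching to the occurrences of $v$, in their cyclic order. Replace each clause by a clique with one vertex
for each of its literals, and join this vertex to the oppositely labelled end of the assigned edge. The resulting graph $G_0$ is
planar, and the matching edges and the clause cliques partition it into $p$ cliques of size at most three. The formula is
satisfiable if and only if $\alpha(G_0)=p$.

Extend each of the $p$ cliques to a clique of size $c$ by new vertices, and let $G$ be obtained by adding one more vertex $z$
adjacent to all the new vertices. The graph $G-z$ consists of a planar graph with cliques of size at most $c$ glued along cliques.
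This property is preserved by contractions and implies $c$-colorability. Hence $G-z\in\MM_c$ and $G\in\MM_c^+$.

The graph $G$ has $n=cp+1$ vertices. For the class $\MM_c^+$ we have $f(n)=p$, as shown by the disjoint union of $K_{c+1}$ and
$p-1$ copies of $K_c$. Since $\alpha(G-z)\le p$, an independent set of size $p+1$ in $G$ must consist of $z$ and of $p$ vertices
of $G_0$. Therefore, $\alpha(G)\ge f(n)+1$ if and only if the formula is satisfiable.
\end{proof}

\end{document}
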